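\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\poly}{n^{\Ocal(1)}}

\title{A Short Proof of the \FPT{} Version\\ of the Directed Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Directed Grid Theorem of Kawarabayashi and Kreutzer~[STOC, 2015], large directed tree-width forces a cylindrical grid of order $k$ as a butterfly minor. Campos, Lopes, Maia, and Sau~[SIDMA, 2022] showed that either the grid or an arboreal decomposition of bounded width can be found in \FPT{} time. They replace the first steps of the proof of Kawarabayashi and Kreutzer by two new algorithms, and then follow the rest of that proof. We give a short proof that needs neither algorithm and uses only the \emph{statement} of the Directed Grid Theorem. The linkages of a well-linked set add up to an Eulerian digraph of bounded degree. For a suitable well-linked set, this digraph contains the grid and has bounded undirected tree-width, so Courcelle's Theorem finds the grid. We also derive the two algorithms of Campos et al.\ from Menger's Theorem alone, with better bounds. The first, which finds a decomposition of width at most $3k-2$ or a haven of order $k$, now runs in single-exponential time. The second, which finds a well-linked set on a path, now runs in polynomial time.
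\end{abstract}

\section{Introduction}

The algorithmic use of \emph{tree-width} rests on two complementary results. When the tree-width of a graph is small, Courcelle's Theorem~\cite{Courcelle} solves every problem definable in monadic second-order logic. When it is large, the Grid Theorem of Robertson and Seymour~\cite{GM5} provides a large grid minor.

For digraphs, Johnson et al.~\cite{JRST} and Reed~\cite{Reed} introduced \emph{directed tree-width} and conjectured a counterpart of the second result. Kawarabayashi and Kreutzer~\cite{KK} proved it: there is a function $F$ such that directed tree-width at least $F(k)$ forces a cylindrical grid of order $k$ as a butterfly minor. Hatzel et al.~\cite{HKMM} later obtained an elementary bound on $F$, and two recent preprints~\cite{CILNS,LPZ} give polynomial bounds.

In applications one has to find the grid. Kawarabayashi and Kreutzer stated an \XP{} algorithm that returns either the grid or an arboreal decomposition of bounded width, and Campos, Lopes, Maia, and Sau~\cite{CLMS} improved it to an \FPT{} algorithm. Their proof, the only one we know of, has three parts. The first computes a decomposition or a haven, using a multicut algorithm of Erbacher et al.~\cite{EJTT}. The second finds a path containing a large well-linked set, by cutting a path into pieces while tracking the orders of several brambles. The third follows the long remainder of~\cite{KK}, through path systems, webs, and fences, and argues that each of its steps takes \FPT{} time.

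\medskip
\noindent\textbf{Our results and techniques.}
We prove the main result of~\cite{CLMS} (Theorem~\ref{thm:main}) without looking inside any proof of the Directed Grid Theorem. A simple routine based on minimum cuts returns a decomposition or a well-linked set. We insert the edges of the input one at a time, and stop when the routine first returns a well-linked set $T$. At that moment the directed tree-width is large, but still bounded. We then add up one linkage from $X$ to $Y$ for each ordered pair of disjoint subsets $X,Y\subseteq T$ of equal size. Since both $(X,Y)$ and $(Y,X)$ occur, the sum is Eulerian, and its degrees depend only on $|T|$. It therefore has bounded \emph{undirected} tree-width. As $T$ is still well-linked in the sum, the grid is there, and Courcelle's Theorem finds it. See Figure~\ref{fig:roadmap}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,box/.style={draw,align=center,font=\small,inner sep=4pt}]
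\node[box] (a) at (0,0) {$(D,k)$};
\node[box] (b) at (3.6,0) {Well-linked set in $D_i$,\\ decomposition of $D_{i-1}$};
\node[box] (c) at (8.4,0) {Eulerian digraph of\\ bounded tree-width};
\node[box] (d) at (12.2,0) {Cylindrical\\ grid};
\node[box] (e) at (0,-1.6) {Decomposition\\ of $D$};
\draw[->,thick] (a)--(b);
\draw[->,thick] (b)--(c);
\draw[->,thick] (c)--(d);
\draw[->,thick] (a)--(e);
\end{tikzpicture}
\caption{The algorithm of Theorem~\ref{thm:main}. The digraph $D_i$ has the first $i$ edges of $D$.}
\label{fig:roadmap}
\end{figure}

Section~\ref{sec:prelim} contains the definitions and formal statements, and Sections~\ref{sec:decomp} and~\ref{sec:grid} contain this proof. It quotes the existence statement of the Directed Grid Theorem, which Theorem~\ref{thm:main} implies, and three textbook facts (Propositions~\ref{prop:menger}--\ref{prop:courcelle}).

The first two parts of~\cite{CLMS} are not needed on this route, but they are used elsewhere~\cite{CILNS,CLNS,LPZ}. In Section~\ref{sec:two} we prove stronger forms of both (Theorems~\ref{thm:haven} and~\ref{thm:path}), quoting only Menger's Theorem. For the first we keep the outline of~\cite{CLMS}, but use just three terminal sets and solve the cut problem directly. For the second we do not cut the path at all: we pick the well-linked set greedily. Section~\ref{sec:conclusion} has some final remarks.

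Several ingredients come from earlier work. Johnson et al.~\cite[(2.2)]{JRST} related the two tree-widths of an Eulerian digraph of bounded degree. Chekuri et al.~\cite{CEP} passed from a well-linked set to such a digraph in order to route demands in planar digraphs; see also~\cite[Section~1]{LPZ}. Searching in a subgraph of large but bounded width is a familiar device for undirected graphs~\cite{PR}. To our knowledge, these ideas have not been combined to make the Directed Grid Theorem algorithmic. Other sources are credited where they are used.

\section{Formal definitions and preliminaries}\label{sec:prelim}

We fix the terminology, list the results that we quote, and state our theorems.

\subsection{Graphs and digraphs}

Throughout, $D$ is a digraph on $n\geq 1$ vertices, and $k$ and $h$ are positive integers. Loops and parallel edges of the input are discarded, but one auxiliary digraph will have parallel edges. Paths are directed and may have a single vertex, and \emph{disjoint} means vertex-disjoint. We identify a strong component with its vertex set. A digraph is \emph{Eulerian} if each vertex has equal in-degree and out-degree; it need not be connected. An \emph{out-arborescence} (\emph{in-arborescence}) is a rooted tree oriented away from (towards) its root.

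For $X,Y\subseteq V(D)$, let $\lambda(X,Y)$ be the maximum number of disjoint paths from $X$ to $Y$. An \emph{$(X,Y)$-separator} is a vertex set, possibly intersecting $X\cup Y$, that meets every path from $X$ to $Y$.

\begin{proposition}[Menger's Theorem~\cite{Menger}]\label{prop:menger}
The minimum size of an $(X,Y)$-separator is $\lambda(X,Y)$. Such a separator, and that many disjoint paths, can be found in polynomial time.
\end{proposition}

\begin{proposition}[{see~\cite[Chapter~11]{FG}}]\label{prop:tw}
Let $G$ be an undirected graph. Suppose that for every $T\subseteq V(G)$ there is a set $Z$ of at most $s$ vertices such that each component of $G\setminus Z$ has at most $|T|/2$ vertices of $T$. Then $G$ has tree-width at most $3s$.
\end{proposition}

\subsection{Parameterized complexity}

An algorithm with parameter $k$ is \FPT{} if it runs in time $c(k)\cdot\poly$, and \XP{} if it runs in time $c(k)\cdot n^{c(k)}$, for a computable function $c$. \emph{Monadic second-order} (MSO) formulas on digraphs may quantify over vertices, edges, and sets of these, and may refer to the head and tail of an edge.

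\begin{proposition}[Courcelle's Theorem~\cite{Courcelle,ALS,Bodlaender}]\label{prop:courcelle}
Given an MSO formula $\varphi$ with free set variables and a digraph whose underlying graph has tree-width at most $w$, one can find an assignment satisfying $\varphi$, if there is one, in \FPT{} time with parameter $w+|\varphi|$.
\end{proposition}

This search version follows from the decision version for labeled digraphs, by using labels to fix the membership of one vertex or edge at a time.

\subsection{Arboreal decompositions and obstructions}

A set $U\subseteq V(D)\setminus X$ is \emph{$X$-guarded} if every walk in $D\setminus X$ with both ends in $U$ stays in $U$. For example, every strong component of $D\setminus X$ is $X$-guarded.

\begin{definition}[Arboreal decompositions]
An \emph{arboreal decomposition} of $D$ consists of an out-arborescence $R$, a partition of $V(D)$ into non-empty \emph{bags} $W_r$ for $r\in V(R)$, and \emph{guards} $X_e\subseteq V(D)$ for $e\in E(R)$, with the following property. If $e$ has head $r$, then the union $U_r$ of the bags of $r$ and its descendants is $X_e$-guarded.

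Let $\Gamma_r$ be the union of $W_r$ and the guards of the edges incident with $r$. The \emph{width} is $\max_r|\Gamma_r|-1$, and the \emph{directed tree-width} $\dtw(D)$ is the least possible width. The decomposition is \emph{nice} if $U_r$ is a strong component of $D\setminus X_e$ whenever $e$ has head $r$, and the bags of the children of each node $r$ avoid the guards of all edges incident with $r$.
\end{definition}

\begin{definition}[Well-linked sets and havens]
A set $A\subseteq V(D)$ is \emph{well-linked} if $\lambda(X,Y)=|X|$ for all disjoint $X,Y\subseteq A$ of equal size. A \emph{haven of order $k$} assigns a strong component $\beta(Z)$ of $D\setminus Z$ to each set $Z$ of fewer than $k$ vertices, so that $Z'\subseteq Z$ implies $\beta(Z)\subseteq\beta(Z')$.
\end{definition}

\begin{definition}[Balanced separators and linked sets]
Let $T\subseteq V(D)$. A set $Z\subseteq V(D)$ is a \emph{balanced separator} for $T$ if each strong component of $D\setminus Z$ has at most $|T|/2$ vertices of $T$. The set $T$ is \emph{$s$-linked} if it has no balanced separator of size at most $s$.
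\end{definition}

If $Z$ is not a balanced separator for $T$, we write $\beta_T(Z)$ for the unique strong component of $D\setminus Z$ containing more than half of $T$. Clearly $\beta_T(Z)\subseteq\beta_T(Z')$ for $Z'\subseteq Z$. Hence $\beta_T$ gives a haven of order $k$ when $T$ is $(k-1)$-linked. For $|T|=2k-1$, such sets are called $(k-1,k-1)$-linked in~\cite{CLMS}.

\begin{theorem}\label{thm:haven}
In time $64^k\cdot\poly$ one can find either a nice arboreal decomposition of $D$ of width at most $3k-3$, or a $(k-1)$-linked set of size $2k-1$. In the latter case $D$ has a haven of order $k$.
\end{theorem}

This implies~\cite[Theorems~2.17 and~2.19]{CLMS}, where the width is $3k-2$ and the time is $2^{\Ocal(k\log k)}\cdot\poly$.

\subsection{Brambles and the Directed Grid Theorem}

A \emph{bramble} is a family of strongly connected subgraphs, any two of which intersect or are joined by an edge in each direction. A \emph{hitting set} is a vertex set meeting all its members, and its \emph{order} is the least size of a hitting set. As in~\cite{CLMS}, a set $T$ represents the bramble $\mathcal{B}_T$ of all strongly connected induced subgraphs containing more than half of $T$. The hitting sets of $\mathcal{B}_T$ are exactly the balanced separators for $T$. If $T$ is $(h-1)$-linked and $|T|=2h-1$, then $\mathcal{B}_T$ has order exactly $h$, since any $h$ vertices of $T$ hit it.

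\begin{theorem}\label{thm:path}
Let $h\geq 2k-1$. Given an $(h-1)$-linked set $T$ of size $2h-1$ in $D$, one can find in time $4^k\cdot\poly$ a path $P$ that hits $\mathcal{B}_T$ and a well-linked set $A\subseteq V(P)$ of size $k$. If $|T|\geq k^2$, they can be found in time $\poly$.
\end{theorem}

In~\cite[Theorem~2.23]{CLMS} the order is $h=(k+1)(\lfloor k/2\rfloor+1)-1$ and the time is $2^{\Ocal(k^2\log k)}\cdot\poly$. This $h$ is at least $(k+1)^2/2-1$, so $h\geq 2k-1$ and $2h-1\geq k^2$. Theorem~\ref{thm:path} thus gives that result in polynomial time.

The \emph{cylindrical grid of order $k$} has vertices $v_{i,j}$ for $1\leq i\leq k$ and $1\leq j\leq 2k$. It is the union of the cycles $v_{i,1}\cdots v_{i,2k}v_{i,1}$, the paths $v_{1,j}\cdots v_{k,j}$ for odd $j$, and the paths $v_{k,j}\cdots v_{1,j}$ for even $j$. A \emph{butterfly contraction} contracts an edge that is the only one leaving its tail or the only one entering its head. A \emph{butterfly minor} is obtained from a subgraph by such contractions.

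\begin{proposition}[Directed Grid Theorem~\cite{KK}; see also~\cite{HKMM}]\label{prop:grid}
There is a computable function $F\colon\mathbb{N}\to\mathbb{N}$ such that every digraph of directed tree-width at least $F(k)$ has the cylindrical grid of order $k$ as a butterfly minor.\footnote{These papers use a variant of directed tree-width. Both variants are linearly related to the largest order of a bramble, so the statement is unaffected.}
\end{proposition}

Our main theorem is~\cite[Corollary~2.24]{CLMS}, with an explicit bound on the width.

\begin{theorem}[Main theorem]\label{thm:main}
Let $F$ be any function as in Proposition~\ref{prop:grid}. Given $D$ and $k$, one can find in \FPT{} time with parameter $k$ either
\begin{enumerate}
\item an arboreal decomposition of $D$ of width at most $6F(k)+4$, or
\item a subgraph of $D$ and butterfly contractions turning it into the cylindrical grid of order $k$.
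\end{enumerate}
\end{theorem}

\section{Balanced separators and arboreal decompositions}\label{sec:decomp}

The ideas of this section go back to Johnson et al.~\cite{JRST} and Reed~\cite{Reed}; see also~\cite[Theorem~9.4.4]{KKwon} for an \FPT{} approximation of the same kind. We include the proofs, which are short.

\subsection{Basic properties of balanced separators}

\begin{lemma}\label{lem:balanced}
Every $T\subseteq V(D)$ has a balanced separator of size at most $\dtw(D)+1$.
\end{lemma}
\begin{proof}
Assume $T\neq\emptyset$. In an optimal decomposition, let $r$ be a deepest node such that $U_r$ contains more than half of $T$. A strong component of $D\setminus\Gamma_r$ avoids $W_r$ and the guards at $r$. So it is disjoint from $U_r$, or is contained in $U_{r'}$ for a child $r'$ of $r$. In both cases it contains at most half of $T$.
\end{proof}

\begin{lemma}\label{lem:three}
If $Z$ is a balanced separator for $T$, then $V(D)\setminus Z$ can be partitioned into possibly empty sets $V_1,V_2,V_3$, each containing at most half of $T$, with no edge from $V_i$ to $V_j$ for $i<j$.
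\end{lemma}
\begin{proof}
List the strong components of $D\setminus Z$ so that no edge goes from a component to a later one. Let $V_1$ be the union of the longest initial segment containing at most half of $T$. Let $V_2$ be the next component, if any, and let $V_3$ be the rest.
\end{proof}

\begin{lemma}\label{lem:lower}
If $D$ has a well-linked set $T$ of size $4h$, then $\dtw(D)\geq h-1$.
\end{lemma}
\begin{proof}
Otherwise $T$ has a balanced separator $Z$ with $|Z|<h$, by Lemma~\ref{lem:balanced}. Take $V_1,V_2,V_3$ from Lemma~\ref{lem:three}. At least $2h$ vertices of $T$ lie outside $V_2$. Reversing all edges and exchanging $V_1$ with $V_3$ if necessary, we may assume that at least $h$ lie in $V_1\cup Z$. Also, at least $4h-2h-|Z|>h$ vertices of $T$ lie in $V_2\cup V_3$. But $Z$ is a $(V_1\cup Z,V_2\cup V_3)$-separator, so $T$ is not well-linked.
\end{proof}

\subsection{Computing a decomposition or a well-linked set}

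We say that $Z$ \emph{splits} $T$ if $|Z|+|T\cap C|<|T|$ for every strong component $C$ of $D\setminus Z$. The next lemma is the recursion of~\cite[(3.3)]{JRST}, in a form that we can use twice.

\begin{lemma}\label{lem:recursion}
Let $t\geq1$ and $s\geq0$. Suppose that a subroutine, given a set $T$ of $t$ vertices, either rejects $T$ or returns a set of size at most $s$ that splits $T$. With at most $n$ calls and polynomial additional time, one can find a rejected set or a nice arboreal decomposition of width at most $t+s-1$.
\end{lemma}
\begin{proof}
We process pairs $(U,X)$ in which $|X|<t$ and $U$ is a non-empty union of strong components of $D\setminus X$, starting with $(V(D),\emptyset)$. Pick $v\in U$ and put $T=X\cup\{v\}$. If $|T|<t$, put $Z=\emptyset$. Otherwise obtain $Z$ from the subroutine, and stop if it rejects. Create a node $r$ with bag $W_r=U\cap(T\cup Z)$, which contains $v$.

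As $X\subseteq T$, the set $U\setminus W_r$ is a union of strong components of $D\setminus(T\cup Z)$. For each of these components $B$, let $C$ be the strong component of $D\setminus Z$ containing it, and put $X_B=Z\cup(T\cap C)$. Then $|X_B|<t$. The strong component of $D\setminus X_B$ containing $B$ lies in $C$, hence avoids $T\cup Z$, and hence equals $B$. Process $(B,X_B)$, and attach the resulting tree to $r$ by an edge with guard $X_B$.

The bags are non-empty and disjoint, so at most $n$ pairs are processed. If no set is rejected, then at each node $U_r=U$ and $\Gamma_r\subseteq T\cup Z$, and the bags of the children avoid $T\cup Z$. Thus we have a nice decomposition of width at most $t+s-1$.
\end{proof}

\begin{lemma}\label{lem:routine}
In time $3^{4h}\cdot\poly$ one can find an arboreal decomposition of $D$ of width at most $6h-2$ or a well-linked set of size $4h$.
\end{lemma}
\begin{proof}
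Apply Lemma~\ref{lem:recursion} with $t=4h$ and $s=2h-1$. Given $T$, compute a minimum $(X,Y)$-separator $Z$ for all disjoint $X,Y\subseteq T$ of equal size, and reject if $T$ is well-linked. Otherwise some pair has $|Z|<|X|\leq2h$. Each strong component $C$ of $D\setminus Z$ misses $X$ or $Y$, so $|T\cap C|\leq|T|-|X|<|T|-|Z|$. Hence $Z$ splits $T$.
\end{proof}

\section{Eulerian digraphs and cylindrical grids}\label{sec:grid}

We first show how to bound the undirected tree-width and how to use such a bound. We then prove the main theorem.

\subsection{Digraphs of bounded undirected tree-width}

The following is a version of~\cite[(2.2)]{JRST} for balanced separators.

\begin{lemma}\label{lem:euler}
Let $H$ be an Eulerian digraph, possibly with parallel edges, with in-degrees at most $\Delta$. If every $T\subseteq V(H)$ has a balanced separator of size at most $s$, then the underlying graph $G$ of $H$ has tree-width at most $3(2\Delta+1)s$.
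\end{lemma}
\begin{proof}
Given $T$, take such a separator $Z$ and the sets $V_1,V_2,V_3$ of Lemma~\ref{lem:three}. Let $U$ be $V_1$ or $V_1\cup V_2$. All edges leaving $U$ end in $Z$, so there are at most $\Delta s$ of them. Since $H$ is Eulerian, equally many edges enter $U$. Add the heads of these entering edges to $Z$, for both choices of $U$, to obtain a set $Z'$ of size at most $(2\Delta+1)s$. Every edge between two different sets $V_i$ has its head in $Z'$. So each component of $G\setminus Z'$ lies in one $V_i$, and Proposition~\ref{prop:tw} applies.
\end{proof}

To express butterfly minors in MSO, we use the tree-like models of Amiri et al.~\cite{AKKW}.

\begin{lemma}\label{lem:model}
Let $J$ be a butterfly minor of $H$, both without loops or parallel edges, and let the underlying graph of $H$ have tree-width at most $w$. A subgraph of $H$ and butterfly contractions turning it into $J$ can be found in \FPT{} time with parameter $w+|V(J)|$.
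\end{lemma}
\begin{proof}
A \emph{model} of $J$ has, for each $x\in V(J)$, an in-arborescence $I_x$ and an out-arborescence $O_x$ that share their root and no other vertex, the subgraphs $I_x\cup O_x$ being pairwise disjoint. For each edge $(x,y)$ of $J$, it also has one edge from $O_x$ to $I_y$. Within a model, non-root vertices of $I_x$ have out-degree one and those of $O_x$ have in-degree one. So they can be butterfly contracted into the roots, which yields $J$.

We claim that $H$ contains a model. As $J$ is a model of itself, it suffices to lift a model through one butterfly contraction, say of $(u,v)$ into $z$. By symmetry, let $(u,v)$ be the only edge leaving $u$, so that all model edges leaving $z$ come from edges leaving $v$. If no model edge comes from an edge entering $u$, just replace $z$ by $v$. Otherwise, also add $u$ and $(u,v)$: to $I_x$ if $z$ lies in $I_x$, and to $O_x$ if $z$ is a non-root vertex of $O_x$. In the last case this subdivides the unique model edge entering $z$. In each case we obtain a model, which proves the claim.

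Being a model of $J$ is expressed by an MSO formula computable from $J$, with a vertex set and an edge set for each arborescence. So Proposition~\ref{prop:courcelle} finds a model.
\end{proof}

\subsection{Finding a cylindrical grid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=F(k)+1$. List the edges of $D$ as $e_1,\dots,e_m$, and let $D_i$ have vertex set $V(D)$ and edges $e_1,\dots,e_i$. Run the algorithm of Lemma~\ref{lem:routine} on $D_0,\dots,D_m$. If it returns a decomposition of $D_m=D$, we output it; its width is at most $6h-2=6F(k)+4$.

Otherwise, let $i$ be the least index for which it returns a well-linked set $T$ of size $4h$. As $D_0$ has no edges, $i\geq1$, and so $\dtw(D_{i-1})\leq6h-2$. By Lemma~\ref{lem:balanced}, every vertex set has a balanced separator of size at most $6h-1$ in $D_{i-1}$. Adding an end of $e_i$ gives one of size at most $6h$ in $D_i$.

For each ordered pair $(X,Y)$ of disjoint subsets of $T$ of equal size, compute a family $\mathcal{L}_{X,Y}$ of $|X|$ disjoint paths from $X$ to $Y$ in $D_i$. Let $H$ be the digraph on $V(D)$ that has one copy of an edge for each family using that edge. Its in-degrees are at most $3^{4h}$. The contribution of $\mathcal{L}_{X,Y}$ to out-degree minus in-degree is $1$ on $X$, $-1$ on $Y$, and $0$ elsewhere. This cancels with the contribution of $\mathcal{L}_{Y,X}$, so $H$ is Eulerian. Balanced separators in $D_i$ are also balanced in $H$. By Lemma~\ref{lem:euler}, the underlying graph of $H$ has tree-width at most
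\[
w=18h\,(2\cdot3^{4h}+1).
\]

Merging the parallel edges of $H$ gives a subgraph $H'$ of $D$ with the same bound. By construction $T$ is well-linked in $H'$, so $\dtw(H')\geq h-1=F(k)$ by Lemma~\ref{lem:lower}. By Proposition~\ref{prop:grid}, the cylindrical grid of order $k$ is a butterfly minor of $H'$, and we find it with Lemma~\ref{lem:model}. Since $h$ and $w$ are computable from $k$, the algorithm is \FPT.
\end{proof}

\section{Havens and well-linked sets on paths}\label{sec:two}

Theorems~\ref{thm:haven} and~\ref{thm:path} use the same standard uncrossing step. A \emph{separation} is a pair $(L,M)$ with $L\cup M=V(D)$ and no edge from $L\setminus M$ to $M\setminus L$. Its \emph{order} is $|L\cap M|$, and every path from $L$ to $M$ meets $L\cap M$. Conversely, an $(X,Y)$-separator $S$ gives a separation with $X\subseteq L$, $Y\subseteq M$, and $L\cap M=S$: let $L\setminus M$ be the set reachable from $X\setminus S$ in $D\setminus S$.

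\begin{lemma}\label{lem:uncross}
Let $(L,M)$ and $(L',M')$ be separations, and suppose that $\lambda(X,M)\geq|L\cap M|$ for some $X\subseteq L\cap L'$. Then $(L\cup L',M\cap M')$ is a separation of order at most $|L'\cap M'|$.
\end{lemma}
\begin{proof}
Both $(L\cup L',M\cap M')$ and $(L\cap L',M\cup M')$ are separations, and their orders add up to $|L\cap M|+|L'\cap M'|$. The second has order at least $\lambda(X,M)$.
\end{proof}

\subsection{Computing a decomposition or a haven}

A \emph{linear cut} for vertex sets $T_1,\dots,T_\ell$, not necessarily disjoint, is a vertex set meeting every path from $T_i$ to $T_j$ with $i<j$. The next lemma is essentially due to Chen et al.~\cite{CLLOR}; see also~\cite{EJTT}. We prove it by a short form of their branching argument.

\begin{lemma}\label{lem:cut}
A linear cut of size at most $s$, if there is one, can be found in time $4^s(n+\ell)^{\Ocal(1)}$.
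\end{lemma}
\begin{proof}
Put $Y=T_2\cup\dots\cup T_\ell$ and $\lambda=\lambda(T_1,Y)$. If $\lambda>s$, there is no solution. Otherwise, return $\emptyset$ if $\ell=1$, and drop $T_1$ and recurse if $T_1=\emptyset$. In the remaining case pick $v\in T_1$, and consider two instances on $D\setminus\{v\}$:
\begin{enumerate}
\item[(a)] remove $v$ from all sets $T_i$ and decrease $s$ by one;
\item[(b)] provided that $v\notin Y$, replace $v$ in $T_1$ by its out-neighbors.
\end{enumerate}
The solutions containing $v$ correspond to those of~(a). If $v\in Y$ there are no others, and we solve only~(a). If $v\notin Y$, the solutions avoiding $v$ are exactly those of~(b), because a path through $v$ to $Y$ continues through an out-neighbor of $v$. For the same reason, the value $\lambda'$ of $\lambda$ in~(b) is the least size of a $(T_1,Y)$-separator avoiding $v$. If $\lambda'>\lambda$, we solve both instances.

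If $\lambda'=\lambda$, we solve only~(b). To justify this, let $(L,M)$ be the separation given by a minimum $(T_1,Y)$-separator avoiding $v$, so that $v\notin M$. Any solution $Z$ is a $(T_1,Y)$-separator and gives a separation $(L',M')$. By Lemma~\ref{lem:uncross} with $X=T_1$, the set $Z^*=(L\cup L')\cap M\cap M'$ has size at most $|Z|$. It avoids $v$ and meets every path from $Z\subseteq L'$ to $Y\subseteq M\cap M'$. Every path that must be cut has a final segment from $Z$ to $Y$, so $Z^*$ is a solution too.

In~(a), $\lambda$ drops by at most one. Thus $2s-\lambda$ never increases. Whenever we solve both instances, it is non-negative and decreases in both. The recursion therefore has at most $2^{2s+1}$ leaves, and its depth is at most $n+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haven}]
If $|T|=2k-1$, then any balanced separator of size at most $k-1$ splits $T$. By Lemma~\ref{lem:recursion} with $t=2k-1$ and $s=k-1$, it suffices to find such a separator whenever one exists.

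Try all of the at most $4^{2k-1}$ partitions of $T$ into possibly empty sets $T_0,T_1,T_2,T_3$ of size at most $k-1$. For each, use Lemma~\ref{lem:cut} to look for a linear cut $Z'$ for $T_1,T_2,T_3$ in $D\setminus T_0$ with $|Z'|\leq k-1-|T_0|$. If one is found, then $T_0\cup Z'$ is balanced, since each remaining strong component meets at most one $T_i$. Conversely, if $Z$ is a balanced separator of size at most $k-1$, then the search succeeds for $T_0=T\cap Z$ and $T_i=T\cap V_i$, with $V_1,V_2,V_3$ as in Lemma~\ref{lem:three}. The total time is $16^k\cdot4^k\cdot\poly$.
\end{proof}

\subsection{Finding the path and the well-linked set}

From now on $h\geq2k-1$, the set $T$ is $(h-1)$-linked of size $2h-1$, and $\beta=\beta_T$. We grow the path as in~\cite{KK,CLMS}.

\begin{lemma}\label{lem:path}
A path that hits $\mathcal{B}_T$ can be found in polynomial time.
\end{lemma}
\begin{proof}
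Maintain a path $P$ and a member $B$ of $\mathcal{B}_T$ that meets $P$ exactly in its last vertex $v$. Initially $B$ is induced by $\beta(\emptyset)$, and $P$ is one of its vertices. If $P$ does not hit $\mathcal{B}_T$, let $B'$ be induced by $\beta(V(P))$. It avoids $P$ and meets $B$. Extend $P$ by a shortest path in $B$ from $v$ to $B'$, and replace $B$ by $B'$. This preserves the invariant and makes $P$ longer.
\end{proof}

The next observation is the usual exchange argument for minimum hitting sets; compare~\cite[Section~4]{LPZ}.

\begin{lemma}\label{lem:most}
If $|S|<h$, then $|T\setminus\beta(S)|\leq|S|$. If $(L,M)$ is a separation of order $j<h$, then one of $L$ and $M$ avoids $\beta(L\cap M)$, and so has at most $j$ vertices of $T$.
\end{lemma}
\begin{proof}
Let $c=|T\cap\beta(S)|\geq h$. Adding $c-h+1$ of these vertices to $S$ gives a balanced separator. Hence $|S|+c-h+1\geq h$, that is, $c\geq|T|-|S|$. For the second statement, a strongly connected subgraph avoiding $L\cap M$ cannot meet both $L$ and $M$.
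\end{proof}

Fix a family $\Qcal$ of $k$-element subsets of $T$ such that every set of fewer than $k$ vertices is disjoint from some member. If $|T|\geq k^2$, take $k$ disjoint subsets. Otherwise, take all $k$-element subsets of some $2k-1$ vertices of $T$; there are fewer than $4^k$.

\begin{definition}[Free sets]
A set $A\subseteq V(D)$ is \emph{out-free} if $\lambda(A,Q)=|A|$ for all $Q\in\Qcal$, and \emph{in-free} if $\lambda(Q,A)=|A|$ for all $Q\in\Qcal$. It is \emph{free} if it is both.
\end{definition}

The following lemma is a directed analogue of taking closures in the matroid of a tangle~\cite{GM10}. A related greedy choice, also controlled by uncrossing tight sets, appears in the proof of~\cite[Lemma~5]{LPZ}.

\begin{lemma}\label{lem:extend}
Let $A$ be out-free with $|A|=i<k$. There is a set $S$ of size at most $i$ such that, for every $v\in\beta(S)$, we have $v\notin A$ and $A\cup\{v\}$ is out-free.
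\end{lemma}
\begin{proof}
Call a separation $(L,M)$ \emph{tight} if it has order at most $i$, $A\subseteq L$, and $|T\cap L|\leq i$. By Lemma~\ref{lem:most}, the last condition follows from the first whenever $|T\cap M|>i$. As $(A,V(D))$ is tight, we can choose a tight separation $(L,M)$ with $|L|$ maximum. Put $S=L\cap M$. Since $\beta(S)$ has at least $h>i$ vertices of $T$, it meets $M$, and so it avoids $L$. Some member of $\Qcal$ avoids $T\cap L$ and hence lies in $M$, so $\lambda(A,M)\geq i$.

Let $v\in\beta(S)$. Then $v\notin L$, and in particular $v\notin A$. Suppose that $A\cup\{v\}$ is not out-free. By Menger's Theorem, there is a separation $(L',M')$ of order at most $i$ with $A\cup\{v\}\subseteq L'$ and $Q\subseteq M'$ for some $Q\in\Qcal$. It is tight because $|Q|>i$. By Lemma~\ref{lem:uncross} with $X=A$, the separation $(L\cup L',M\cap M')$ has order at most $i$. As $|T|\geq4k-3>3i$, the set $M\cap M'$ has at least $|T|-2i>i$ vertices of $T$. So this separation is tight too. Since $v\in L'\setminus L$, this contradicts the choice of $(L,M)$.
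\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Find $P$ by Lemma~\ref{lem:path}. Start with $A=\emptyset$ and, while $|A|<k$, add any new vertex of $P$ that keeps $A$ free. Testing a vertex takes $2|\Qcal|$ flow computations, which gives both running times.

There is always such a vertex. Indeed, apply Lemma~\ref{lem:extend} to $D$ and to its reverse, which has the same function $\beta$, obtaining sets $S^+$ and $S^-$. Since $|S^+\cup S^-|\leq2k-2<h$, the component $\beta(S^+\cup S^-)$ exists. It induces a member of $\mathcal{B}_T$, so it contains a vertex $v$ of $P$. Then $v\in\beta(S^+)\cap\beta(S^-)$, so $v\notin A$ and $A\cup\{v\}$ is free.

It remains to see that the final set $A$ is well-linked. Let $X,Y\subseteq A$ and $S\subseteq V(D)$ satisfy $|S|<|X|=|Y|$. By Lemma~\ref{lem:most}, fewer than $k$ vertices of $T$ lie outside $\beta(S)$, so $\beta(S)$ contains some $Q\in\Qcal$. As $A$ is free, there are $|X|$ disjoint paths from $X$ to $Q$, and one of them avoids $S$. Likewise, some path from $Q$ to $Y$ avoids $S$. Joining the two inside $\beta(S)$ shows that $S$ is not an $(X,Y)$-separator. By Menger's Theorem, $\lambda(X,Y)=|X|$.
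\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not simplified the Directed Grid Theorem itself, only the passage from it to an \FPT{} algorithm. That passage now applies to every bound $F$, however it is proved. For instance, the preprint of Luo et al.~\cite{LPZ} obtains $F(k)=\Ocal(k^{92}\log^{15}(2k))$ using Kakutani's fixed point theorem. With that bound, Theorem~\ref{thm:main} is an \FPT{} algorithm whose decompositions have width of the same order. As in~\cite{CLMS}, we make no attempt to optimize the dependence of the running time on $k$, and Courcelle's Theorem makes ours very large.

Theorem~\ref{thm:haven} with parameter $2k-1$, followed by Theorem~\ref{thm:path}, shows that every digraph of directed tree-width at least $6k-5$ has a path containing a well-linked set of size $k$, and finds both in time $2^{\Ocal(k)}\cdot\poly$. This linear bound can replace the quadratic one of~\cite{CLMS}, which is a starting point of~\cite{CILNS,CLNS}. We do not know whether the algorithm of Theorem~\ref{thm:path} can be made polynomial already for $h=2k-1$.

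\end{document}
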